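\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Moments in the Almost Sure Central Limit Theorem for Vector
Martingales: Unequal Growth Rates and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
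Bercu, C\'enac and Fayolle proved the convergence of even moments in the
almost sure central limit theorem for vector martingale transforms whose
increasing process, divided by a scalar, tends to an invertible matrix. They
conjectured that logarithmic upper bounds hold without this assumption. We
prove the convergence of moments under conditions which let the eigenvalues
grow at different rates, with an optimal restriction on the slowest
direction. We disprove the conjecture in every dimension $d\geq2$. We replace
it by bounds valid for all regressors, with the best constants in the worst
case and the best dependence on the condition number. The results are applied
to least squares estimation, in particular for autoregressions with a
polynomial trend.
\end{abstract}

\section{Introduction}

Logarithmic averaging turns the central limit theorem into a property of
almost every trajectory. If $\xi_1,\xi_2,\ldots$ are i.i.d., centered, with
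variance $\sigma^2$, the almost sure central limit theorem (ASCLT) of
Brosamler \cite{Bro}, Schatte \cite{Sch} and Lacey and Philipp \cite{LP}
states that
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac1k\,
\varphi\Bigl(\frac{\xi_1+\cdots+\xi_k}{\sqrt k}\Bigr)
=\int\varphi\,d\CN(0,\sigma^2)\qquad\text{a.s.}
\]
for bounded continuous $\varphi$. Chaabane \cite{Cha} and Lifshits \cite{Lif}
extended it to real martingales. Bercu \cite{Ber} and Bercu and Fort
\cite{BF} then reached functions of polynomial growth, which are the ones
needed for cumulative errors in regression.

We are concerned with the vector case. Throughout, $(\ep_n)$ is a real
martingale difference sequence for a filtration $(\CF_n)$ such that, for some
$\sigma>0$ and $a>2$,
\begin{equation}\label{H}
\E[\ep_{n+1}^2|\CF_n]=\sigma^2,\qquad
\sup_{n\geq0}\E[|\ep_{n+1}|^a|\CF_n]<\infty\qquad\text{a.s.}
\end{equation}
A \emph{design} is an adapted sequence $(\Phi_n)$ in $\R^d$. Given an
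$\CF_0$-measurable vector $M_0$ and a deterministic positive definite matrix
$S=S_{-1}$, put
\[
M_n=M_0+\sum_{k=1}^n\Phi_{k-1}\ep_k,\qquad
S_n=S+\sum_{k=0}^n\Phi_k\Phi_k^\top,\qquad d_n=\det S_n .
\]
The explosion coefficient is $f_n=\Phi_n^\top S_n^{-1}\Phi_n=1-d_{n-1}/d_n$.
We write
\[
U_n=S_{n-1}^{-1/2}M_n,\qquad V_n=|U_n|^2,\qquad h_n=M_n^\top S_n^{-1}M_n,
\]
and we study the two sums
\[
K_n(p)=\sum_{k=0}^nf_kV_k^p,\qquad A_n(p)=\sum_{k=0}^n(V_k^p-h_k^p).
\]
Let $\ell(p)=(2\sigma^2)^p\,\Gamma(p+d/2)/\Gamma(d/2)$ be the moment of order
$2p$ of the norm of a $\CN(0,\sigma^2I)$ vector. Our starting point is the
main result of Bercu, C\'enac and Fayolle \cite{BCF} and the conjecture that
accompanies it.

\begin{theo}[\cite{BCF}]\label{old}
Let $p\geq1$ be an integer and $a>2p$. Suppose that $f_n\to0$ and
\begin{equation}\label{iso}
\alpha_n^{-1}S_n\longrightarrow L\qquad\text{a.s.}
\end{equation}
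for a random sequence $\alpha_n\uparrow\infty$ and an invertible matrix $L$.
Then
\begin{equation}\label{limits}
\lim_{n\to\infty}\frac{K_n(p)}{\log d_n}=\ell(p),\qquad
\lim_{n\to\infty}\frac{A_n(p)}{\log d_n}=\frac pd\,\ell(p)\qquad\text{a.s.}
\end{equation}
\end{theo}

\begin{conj}[\cite{BCF}]\label{conj}
If $p\geq1$ is an integer and $a>2p$, then $K_n(p)$ and $A_n(p)$ are almost
surely $\CO(\log d_n)$ for every design.
\end{conj}

Assumption \eqref{iso} already excludes regression on $\Phi_n=(1,n)^\top$.
Unequal rates are allowed in the ASCLT and the quadratic strong law of
Chaabane and Maaouia \cite{CM}, and in their continuous time versions
\cite{CK}. These results use deterministic normalizing matrices of regular
growth, and concern bounded or quadratic functions. Higher moments were
obtained by C\'enac \cite{Cen} for stochastic approximation algorithms. As
for the conjecture, bounds of this type go back to \cite{Ber} for $d=1$, and
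the bound on $A_n(1)$ to Lai and Wei \cite{LW} and Wei \cite{Wei}.

More is known about $V_n$ itself. It is always $\CO(\log d_n)$, and an
example in \cite{LW} shows that an adaptive design can make it that large.
Chen, Qian, Rakhlin and Zhivotovskiy \cite{CQRZ} exhibit a related gap
between $d=1$ and $d\geq2$. For light-tailed increments, Whitehouse, Wu and
Ramdas \cite{WWR} and Janz \cite{Jan} bound $V_n$ by an iterated logarithm
plus a multiple of the logarithm of the condition number, and \cite{WWR}
shows that the second term is needed. Because of the first term, summing such
bounds does not give $\CO(\log d_n)$. Our adaptive counterexamples are in the
spirit of those in \cite{LW,WWR,CQRZ}. To our knowledge, their bearing on
Conjecture~\ref{conj} has not been recorded.

Section~\ref{sec:conv} proves \eqref{limits} for all real $1\leq p<a/2$,
together with the ASCLT for $U_n$ and unbounded test functions. It replaces
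\eqref{iso} by conditions which are invariant under linear changes of
coordinates. Section~\ref{sec:bounds} settles Conjecture~\ref{conj}. For
$d\geq2$ it is false, except for $A_n(1)$: the worst-case orders of $K_n(p)$
and $A_n(p)$ are $(\log d_n)^{p+1}$ and $(\log d_n)^p$. It is true when the
condition number of $S_n$ is bounded, and we find the exact order of growth
between these two extremes. Section~\ref{sec:appl} contains the statistical
applications.

\section{On the convergence of moments}\label{sec:conv}

For positive definite matrices depending on a parameter, $P\sim Q$ means
$Q^{-1/2}PQ^{-1/2}\to I$, and $P\ll Q$ means $Q^{-1/2}PQ^{-1/2}\to0$. Since
$(1-f_n)S_n\leq S_{n-1}\leq S_n$, the condition $f_n\to0$ gives
$S_{n-1}\sim S_n$. When $d_n\to\infty$, we use $\log d_n$ as a clock and set
\[
n(t)=\min\{n\geq0:\log d_n>t\},\qquad \Sigma(t)=S_{n(t)}.
\]
Each $n(t)$ is a stopping time. A \emph{grid} is a deterministic sequence
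$0<t_0<t_1<\cdots$ tending to infinity, whose steps $w_j=t_{j+1}-t_j$ satisfy
$\sup_jw_{j+1}/w_j<\infty$. We put $I_j=[t_j,t_{j+1})$ and
$\CG_j=\CF_{n(t_j)}$.

\begin{theo}\label{main}
Let $p\geq1$ be real and $a>2p$. Suppose that $d_n\to\infty$ and $f_n\to0$
a.s., and that some grid has the following properties.
\begin{itemize}
\item[\rm(R1)] $\Sigma(t_j)\ll\Sigma(t_{j+1})$ a.s.
\item[\rm(R2)] $\Sigma(t)\sim\hS(t)$ a.s., for a positive definite process
$\hS$ whose restriction to $I_j$ is
$\mathcal B(I_j)\otimes\CG_{j-1}$-measurable for each $j\geq1$.
\item[\rm(R3)] $\sum_j(w_j/t_{j+1})^{a/(2p)}<\infty$.
\end{itemize}
Then almost surely, for all continuous $\varphi:\R^d\to\R$ with
$\varphi(x)=\CO(1+|x|^{2p})$,
\begin{equation}\label{asclt}
\lim_{n\to\infty}\frac1{\log d_n}\sum_{k=1}^nf_k\,\varphi(U_k)
=\int\varphi\,d\CN(0,\sigma^2I),
\end{equation}
and both limits \eqref{limits} hold.
\end{theo}

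\begin{rem}
Condition (R1) says that $S_n$ grows in every direction over one step of the
grid, and (R2) says that it can be forecast one step ahead. Condition (R3)
limits the length of the steps, and always holds for $t_j=(j+1)^m$.
Theorem~\ref{opt} shows that (R2) cannot be dropped and that (R3) is optimal.
We do not claim that (R2) is necessary.
\end{rem}

To state concrete cases, define the \emph{doubling times} and the \emph{age}
of the design by
\[
\nu_0=0,\quad \nu_{j+1}=\inf\{n>\nu_j:S_{n-1}\geq2S_{\nu_j-1}\},\qquad
\tau_k=\sum_{i=\nu_j}^kf_i\quad(\nu_j\leq k<\nu_{j+1}).
\]

\begin{cor}\label{cases}
Suppose that $f_n\to0$ a.s. The conclusions of Theorem~\ref{main} hold for
all $1\leq p<a/2$ in each of the following cases, where $L$ is positive
definite and may be random.
\begin{itemize}
\item[\rm(a)] $\alpha_n^{-\Lambda}S_n(\alpha_n^{-\Lambda})^\top\to L$ a.s.,
for a random sequence $\alpha_n\to\infty$ and a deterministic matrix
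$\Lambda$ whose eigenvalues have positive real parts.
\item[\rm(b)] $B_n^{-1}S_n(B_n^{-1})^\top\to L$ a.s.\ for deterministic
invertible matrices $B_n$, and almost surely $d_n\to\infty$ and
$\tau_n=\CO((\log d_n)^\beta)$ for a fixed $\beta<1$.
\end{itemize}
\end{cor}

Theorem~\ref{old} is the case $\Lambda=I/2$ of (a). Case (b) covers rates as
far apart as $n$ and $\exp\sqrt{\log n}$.

The proofs rest on three classical facts. In almost sure estimates, the
constants $C$, $c$ and those implied by $\CO$ may be random.

\emph{Chow's theorem} \cite{Chow}. For $1<r\leq2$, a martingale with
differences $D_k$ converges a.s.\ on the set where
$\sum\E[|D_{k+1}|^r|\CF_k]<\infty$. By Kronecker's lemma, if $(u_k)$ is
adapted and $(e_k)$ is a martingale difference sequence with a.s.\ bounded
conditional $r$-th moments, then for all $\delta>0$
\begin{equation}\label{chow}
\sum_{k\leq n}u_ke_{k+1}
=\CO\Bigl(\bigl(1+\sum_{k\leq n}|u_k|^r\bigr)^{1/r+\delta}\Bigr)
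\qquad\text{a.s.}
\end{equation}

\emph{Burkholder's inequality} \cite[Theorem 21.1]{Bur}. If $\Psi$ is
continuous and nondecreasing, $\Psi(0)=0$ and $\Psi(2x)\leq C\Psi(x)$, then
\begin{equation}\label{burk}
\E\Psi\Bigl(\sup_n\Bigl|\sum_{k\leq n}D_k\Bigr|\Bigr)\leq
C_\Psi\,\E\Psi\Bigl(\bigl(\sum_k\E[D_k^2|\CF_{k-1}]\bigr)^{1/2}\Bigr)
+C_\Psi\sum_k\E\Psi(|D_k|).
\end{equation}

\emph{Hunt's lemma}. If $(\eta_j)$ is uniformly bounded and tends to $0$
a.s., then $\E[\eta_j|\CG_{j-1}]\to0$ a.s.

We also use the Riccati identity. With $g_n=\Phi_n^\top S_n^{-1}M_n$, it
gives
\begin{equation}\label{ric}
g_n^2=(1-f_n)(V_n-h_n),\qquad 0\leq V_n-h_n\leq f_nV_n .
\end{equation}
Our first lemma is an abstract form of the recursions in \cite{Wei,Ber,BCF}.
It needs no regularity of the design.

\begin{lem}\label{balance}
Let $(X_k)$, $(Y_k)$, $(\psi_k)$ be adapted sequences in $\R^d$ with
\[
X_{k+1}=Y_k+\psi_k\ep_{k+1},\qquad|\psi_k|\leq1,\qquad
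\langle Y_k,\psi_k\rangle^2\leq|X_k|^2-|Y_k|^2 .
\]
For $1\leq q<a/2$, set
\[
D_n=\sum_{k=0}^n\bigl(|X_k|^{2q}-|Y_k|^{2q}\bigr),\qquad
P_n=1+\sum_{k=0}^n|\psi_k|^2(|Y_k|+|\psi_k|)^{2q-2}.
\]
Then there is $c>0$ such that, almost surely,
\begin{align}
\max_{k\leq n+1}|X_k|^{2q}+D_n&=\CO(P_n),\label{bal1}\\
|X_{n+1}|^{2q}+D_n&=\sum_{k=0}^n
\bigl(\E[|X_{k+1}|^{2q}|\CF_k]-|Y_k|^{2q}\bigr)+\CO(P_n^{1-c}).\label{bal2}
\end{align}
\end{lem}

\begin{proof}
Taylor's formula gives
$|X_{k+1}|^{2q}=|Y_k|^{2q}+u_k\ep_{k+1}+v_k\rho_{k+1}$, where
\[
u_k=2q|Y_k|^{2q-2}\langle Y_k,\psi_k\rangle,\quad
v_k=|\psi_k|^2(|Y_k|+|\psi_k|)^{2q-2},\quad
0\leq\rho_{k+1}\leq C(1+|\ep_{k+1}|)^{2q}.
\]
By convexity, $u_k^2\leq4q|Y_k|^{2q-2}(|X_k|^{2q}-|Y_k|^{2q})$. Put
$Z_n=P_n+D_n+\max_{k\leq n+1}|X_k|^{2q}$ and $r=\min(2,a/(2q))$. Then
\[
\sum_{k\leq n}u_k^2\leq CZ_n^{2-1/q},\qquad
\sum_{k\leq n}v_k^r\leq CZ_n^{r-(r-1)/q}.
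\]
By \eqref{chow}, the sums $\sum u_k\ep_{k+1}$ and
$\sum v_k(\rho_{k+1}-\E[\rho_{k+1}|\CF_k])$ are $\CO(Z_n^{1-c})$. Summing over
$k$ gives \eqref{bal2} with $Z_n$ in the error term. The sum in \eqref{bal2}
equals $\sum v_k\E[\rho_{k+1}|\CF_k]=\CO(P_n)$. Since $P_n$ and $Z_n$ are
nondecreasing, we get $Z_n\leq CP_n+CZ_n^{1-c}$. Hence $Z_n=\CO(P_n)$, which
proves both claims.
\end{proof}

By \eqref{ric}, the lemma applies to $X_k=U_k$, $Y_k=S_k^{-1/2}M_k$ and
$\psi_k=S_k^{-1/2}\Phi_k$. Writing $F_n=\sum_{k=0}^nf_k$, we obtain for
$1\leq p<a/2$
\begin{equation}\label{AK}
\max_{k\leq n+1}V_k^p+A_n(p)=\CO\bigl(1+F_n+K_n(p-1)\bigr)\qquad\text{a.s.}
\end{equation}

\begin{lem}\label{lln}
Let $r>1$ and $\sum_j(w_j/t_{j+1})^r<\infty$. Suppose that $\xi_j$ is
$\CG_{j+1}$-measurable and that $\E[|\xi_j|^r|\CG_{j-1}]$ is bounded by a
deterministic constant. Then
\[
\sum_{j=1}^Jw_j\bigl(\xi_j-\E[\xi_j|\CG_{j-1}]\bigr)=o(t_{J+1})
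\qquad\text{a.s.}
\]
\end{lem}

\begin{proof}
The terms are martingale differences along even $j$, and also along odd $j$.
We treat the two parities separately. For $r\leq2$, apply Chow's theorem and
Kronecker's lemma.

For $r>2$, group the indices with $2^m\leq t_{j+1}<2^{m+1}$ and put
$b_j=2^{-m}w_j$. Within a group $\sum b_j\leq2$, so that
$(\sum b_j^2)^r\leq2^r\sum b_j^r$. Let $\mu_m$ be $2^{-m}$ times the largest
absolute partial sum within the group. Inequality \eqref{burk} with
$\Psi(x)=\min(x^r,x^{2r})$ gives $\E\Psi(\mu_m)\leq C\sum b_j^r$. This is
summable in $m$. Hence $\mu_m\to0$ a.s., and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that the supremum in \eqref{H} is bounded by a deterministic
constant. Indeed, from the first time that the conditional moment exceeds
$m$, replace the noise by independent variables $\pm\sigma$ on an enlarged
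space, keeping the same design. This preserves the hypotheses and changes
nothing on an event whose probability tends to $1$ as $m\to\infty$.

\emph{Step 1. A martingale normalized by the forecast.} For $t\in I_j$ and
$j\geq1$, let
\[
\psi_k(t)=\hS(t)^{-1/2}\Phi_k\,
\one\{n(t_{j-1})\leq k<n(t),\ S_k\leq2\hS(t)\},
\]
\[
Z(t)=\sum_k\psi_k(t)\ep_{k+1},\qquad Q(t)=\sum_k\psi_k(t)\psi_k(t)^\top .
\]
By (R2), $\psi_k(t)$ is $\CF_k$-measurable. By construction, $Z(t)$ is
$\CG_{j+1}$-measurable, $Q(t)\leq2I$ and $|\psi_k(t)|^2\leq2f_k$. Apply
\eqref{burk} with $\Psi(x)=x^a$ to the coordinates of $Z(t)\one_E$, for
$E\in\CG_{j-1}$. This gives, with a deterministic $C$,
\begin{equation}\label{momZ}
\E[|Z(t)|^a|\CG_{j-1}]\leq C .
\end{equation}
Almost surely, the constraint $S_k\leq2\hS(t)$ is inactive for large $t$.
Then
\[
Q(t)=\hS(t)^{-1/2}\bigl(S_{n(t)-1}-S_{n(t_{j-1})-1}\bigr)\hS(t)^{-1/2}
\longrightarrow I
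\]
by (R1) and (R2). Therefore, with $a'=\min(a,3)$, the uniformly bounded
process
\[
\eta(t)=\|Q(t)-I\|+\max_k|\psi_k(t)|^{a'-2}
\]
tends to $0$ a.s.

\emph{Step 2. The limit theorem for $Z$.} We use the stopped exponential
martingale, as in \cite{CM,CK}. Fix $u\in\R^d$, and let $Z_k$ and $Q_k$ be the
sums defining $Z(t)$ and $Q(t)$, restricted to indices below $k$. The process
$\mathcal E_k=\exp(i\langle u,Z_k\rangle+\sigma^2u^\top Q_ku/2)$ is bounded.
Taylor's formula gives
$|\E[\mathcal E_{k+1}-\mathcal E_k|\CF_k]|\leq C_u|\psi_k(t)|^{a'}$. Summing
over $k$ and using $\sum_k|\psi_k(t)|^2\leq2d$, we find
\[
\bigl|\E[e^{i\langle u,Z(t)\rangle}|\CG_{j-1}]-e^{-\sigma^2|u|^2/2}\bigr|
\leq C_u\,\E[\eta(t)|\CG_{j-1}].
\]
By Hunt's lemma, the average of the right side over $t\in I_j$ tends to $0$
a.s.

Now apply Lemma~\ref{lln} with $r=a/(2p)$ and
$\xi_j=w_j^{-1}\int_{I_j}\varphi(Z(t))\,dt$. By \eqref{momZ} and Jensen's
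inequality, this is allowed for $\varphi(x)=e^{i\langle u,x\rangle}$ and for
$\varphi(x)=|x|^{2p}\one\{|x|>R\}$. It shows that the occupation measures
$\mu_J$ of $Z$ on $[t_1,t_{J+1})$, normalized to mass one, satisfy a.s.
\[
\int e^{i\langle u,x\rangle}d\mu_J\to e^{-\sigma^2|u|^2/2},\qquad
\limsup_{J\to\infty}\int_{|x|>R}|x|^{2p}d\mu_J\leq CR^{2p-a},
\]
for all $u\in\mathbb Q^d$ and all integers $R\geq1$. Thus $\mu_J$ converges
a.s.\ to $\CN(0,\sigma^2I)$, weakly and together with its moment of order
$2p$. Taking $\xi_j=|Z(t_j)|^{2p}$ in the same lemma gives
\begin{equation}\label{pointZ}
\sum_{j\leq J}w_j|Z(t_j)|^{2p}=\CO(t_{J+1})\qquad\text{a.s.}
\end{equation}

\emph{Step 3. Passage from $Z$ to $U$.} Write $U(t)=U_{n(t)}$. For large
$t\in I_j$,
\[
U(t)=R(t)Z(t)+S_{n(t)-1}^{-1/2}M_{n(t_{j-1})},\qquad
R(t)=S_{n(t)-1}^{-1/2}\hS(t)^{1/2}.
\]
By (R2), $R(t)R(t)^\top\to I$, so every limit point of $R(t)$ is orthogonal.
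As a product of two positive definite matrices, $R(t)$ has positive
eigenvalues. Hence $R(t)\to I$. Together with (R1), this gives a random
sequence $\delta_j\to0$ such that, for large $j$,
\begin{equation}\label{UZ}
|U(t)-Z(t)|\leq\delta_j\bigl(|Z(t)|+|U(t_{j-1})|\bigr),\qquad t\in I_j .
\end{equation}
Take $t=t_j$ and use $w_j\leq Cw_{j-1}$. For large $j$ we get
\[
w_j|U(t_j)|^{2p}\leq Cw_j|Z(t_j)|^{2p}+\tfrac12w_{j-1}|U(t_{j-1})|^{2p}.
\]
So \eqref{pointZ} also holds for $U$, and \eqref{UZ} yields
$\int_{t_1}^{t_{J+1}}|U(t)-Z(t)|^{2p}dt=o(t_{J+1})$. The occupation measures
of $U$ therefore have the same weak limit and the same limiting moment of
order $2p$ as those of $Z$. Since $t_{J+1}\sim t_J$ by (R3), this convergence
holds along all horizons. Finally,
\[
\int_{\log d_0}^{\log d_n}\varphi(U(t))\,dt
=\sum_{k=1}^n\log\frac{d_k}{d_{k-1}}\,\varphi(U_k),
\]
and $\log(d_k/d_{k-1})=(1+o(1))f_k$. This proves \eqref{asclt}, and with it
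the first limit in \eqref{limits}.

\emph{Step 4. The second limit.} By \eqref{asclt} and \eqref{AK},
\begin{equation}\label{sizes}
\sum_{k\leq n}f_k(1+V_k)^p=\CO(\log d_n),\qquad
\max_{k\leq n+1}V_k^p=\CO(\log d_n).
\end{equation}
Let $G(v)=\int_0^\infty(v+2\sigma^2x)^pe^{-x}dx$. This function is $C^2$ on
$[0,\infty)$ and satisfies
\[
G(v)-2\sigma^2G'(v)=v^p,\qquad |G'(v)|\leq C(1+v)^{p-1},\qquad
|G''(v)|\leq C(1+v)^{p-2}.
\]
The Hessian $H$ of $x\mapsto G(|x|^2)$ is continuous, and
$\|H(x)\|\leq C(1+|x|)^{2p-2}$. Expanding at $S_k^{-1/2}M_k$ gives
\[
G(V_{k+1})=G(h_k)+2G'(h_k)g_k\ep_{k+1}+f_k(1+V_k)^{p-1}\rho_{k+1},
\quad|\rho_{k+1}|\leq C(1+|\ep_{k+1}|)^{2p}.
\]
By \eqref{sizes} and $g_k^2\leq f_kV_k$, the two sums of powers that appear
in the proof of Lemma~\ref{balance} are here $\CO((\log d_n)^{2-1/p})$ and
$\CO((\log d_n)^{r-(r-1)/p})$, with $r=\min(2,a/(2p))$. So \eqref{chow} gives
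\begin{equation}\label{martG}
\sum_{k\leq n}\bigl(G(V_{k+1})-\E[G(V_{k+1})|\CF_k]\bigr)=o(\log d_n).
\end{equation}

Given $\delta>0$, there is $\delta'>0$ such that
$\|H(x+y)-H(x)\|\leq\delta(1+|x|)^{2p}$ whenever $|y|\leq\delta'$. Moreover,
$\E[(1+|\ep_{k+1}|)^{2p}\one\{\sqrt{f_k}|\ep_{k+1}|>\delta'\}|\CF_k]\to0$,
since $a>2p$. Hence
\[
\E[G(V_{k+1})|\CF_k]=G(h_k)+\sigma^2f_kG'(h_k)+2\sigma^2g_k^2G''(h_k)
+o\bigl(f_k(1+V_k)^p\bigr).
\]
Similarly, \eqref{ric} and the continuity and growth of $G''$ give
\[
G'(V_k)-G'(h_k)=g_k^2G''(h_k)+o\bigl(f_k(1+V_k)^p\bigr).
\]
Insert these two expansions into
$V_k^p-h_k^p=G(V_k)-G(h_k)-2\sigma^2(G'(V_k)-G'(h_k))$. The terms in $g_k^2$
cancel, and
\[
V_k^p-h_k^p=G(V_k)-\E[G(V_{k+1})|\CF_k]+\sigma^2f_kG'(V_k)
+o\bigl(f_k(1+V_k)^p\bigr).
\]
A $\chi^2_d$ variable plus twice an independent standard exponential variable
is $\chi^2_{d+2}$. Therefore
\[
\sigma^2\,\E\,G'(\sigma^2\chi_d^2)
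=p\sigma^{2p}\,\E(\chi^2_{d+2})^{p-1}=\frac pd\,\ell(p).
\]
Summing over $k$, and using \eqref{martG} and \eqref{asclt}, we obtain
\[
A_n(p)+G(V_{n+1})=\Bigl(\frac pd\,\ell(p)+o(1)\Bigr)\log d_n .
\]
As $G\geq0$, this is the required upper bound. For the lower bound, fix
$\delta>0$. By \eqref{sizes}, for all large $n$ there is $m<n$ with
$\log d_m\geq(1-\delta)\log d_n$ and $V_{m+1}^p\leq C/\delta$. Apply the last
display at $m$, use $A_n(p)\geq A_m(p)$, and let $\delta\to0$.
\end{proof}

\begin{rem}\label{clock}
Steps 1--3 use no property of the determinant. If $f_n\to0$, one may replace
$\log d_n$ by any adapted nondecreasing sequence $\xi_n\to\infty$ in the
definition of $n(t)$. Then \eqref{asclt} holds with weights $\xi_k-\xi_{k-1}$
and normalization $\xi_n$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cases}]
Since $f_n\to0$, we have $\log d_{n(t)}=t+o(1)$.

(a) Taking determinants gives $\log d_n=2\tr\Lambda\,\log\alpha_n+\log\det
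L+o(1)$. So, with $\Lambda_0=\Lambda/(2\tr\Lambda)$, the matrix
$e^{-t\Lambda_0}\Sigma(t)e^{-t\Lambda_0^\top}$ has a positive definite limit.
Take $t_j=(j+1)^2$. Then (R1) holds because $e^{-w_j\Lambda_0}\to0$, and (R2)
holds with
\[
\hS(t)=e^{(t-t_{j-1})\Lambda_0}\,\Sigma(t_{j-1})\,
e^{(t-t_{j-1})\Lambda_0^\top},\qquad t\in I_j .
\]

(b) Take $t_j=(j+1)^m$ with $m\geq2$ and $1-1/m>\beta$. The number of
doubling times between $n(t_j)$ and $n(t_{j+1})$ tends to infinity, which
gives (R1). Let $L_n=B_n^{-1}S_n(B_n^{-1})^\top$ and
$S_{j,k}=B_kL_{n(t_{j-1})}B_k^\top$. As $j\to\infty$, we have $S_{j,k}\sim
S_k$ uniformly in $k\geq n(t_{j-1})$. For $t\in I_j$, let $k(t)$ be the first
such $k$ with $\log\det S_{j,k}>t$, and put $\hS(t)=S_{j,k(t)}$. Then
$\log d_{k(t)}=t+o(1)$. One of the matrices $S_{k(t)}$, $S_{n(t)}$ dominates
the other, and the ratio of their determinants tends to $1$. So they are
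equivalent, which gives (R2).
\end{proof}

\section{On the almost sure upper bounds}\label{sec:bounds}

We now drop all assumptions on the design, including $f_n\to0$. Let
$\kappa_n=\lambda_{\max}(S_n)/\lambda_{\min}(S_n)$ and
\[
\Theta_n(\gamma)=1+\sum_{k=0}^nf_k(1+\tau_k)^\gamma .
\]
Note that $F_n\leq\log(d_n/\det S)$, and that $F_n\to\infty$ if and only if
$d_n\to\infty$.

\begin{theo}\label{bounds}
For every design and every real $p\geq1$, the following hold almost surely.
\begin{itemize}
\item[\rm(i)] On $\{d_n\to\infty\}$, for any $a>2$,
\[
\limsup_{n\to\infty}\frac{K_n(p)}{(\log d_n)^{p+1}}\leq\frac{\sigma^{2p}}{p+1},
\qquad\limsup_{n\to\infty}\frac{A_n(p)}{(\log d_n)^p}\leq\sigma^{2p}.
\]
\item[\rm(ii)] If $\gamma\geq p$ and $a>2p(1+1/\gamma)$, then
$K_n(p)=\CO(\Theta_n(\gamma))$. If $a>2p$, then $A_n(p)=\CO(\Theta_n(p-1))$.
\item[\rm(iii)] For all $\gamma\geq0$,
$\Theta_n(\gamma)=\CO\bigl(1+\sum_{k\leq n}f_k(1+\log\kappa_{k-1})^\gamma\bigr)$.
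\end{itemize}
\end{theo}

In particular, if $a>2p+2$, every design satisfies
\[
K_n(p)=\CO\Bigl(1+\sum_{k\leq n}f_k(1+\log\kappa_{k-1})^p\Bigr),\qquad
A_n(p)=\CO\Bigl(1+\sum_{k\leq n}f_k(1+\log\kappa_{k-1})^{p-1}\Bigr).
\]
Taking $\gamma$ large shows that the bounds of Conjecture~\ref{conj} hold
under its own hypothesis $a>2p$, as soon as $(\kappa_n)$ or $(\tau_n)$ is
bounded.

\begin{proof}
(i) For $q=1$, \eqref{bal2} is a form of Wei's identity \cite{Wei}:
\begin{equation}\label{wei}
V_{n+1}+A_n(1)=\sigma^2F_n+\CO\bigl((1+F_n)^{1-c}\bigr).
\end{equation}
Thus $V_k\leq(\sigma^2+o(1))F_{k-1}$. The first bound follows from
$\sum_{k\leq n}f_kF_{k-1}^p\leq F_n^{p+1}/(p+1)$. Next, let
$m=\max_{k\leq n}(V_k+A_{k-1}(1))$, which is at most $(\sigma^2+o(1))F_n$. By
convexity,
\[
V_k^p-h_k^p\leq(m-A_{k-1}(1))^p-(m-A_k(1))^p,\qquad k\leq n .
\]
The right side telescopes, so $A_n(p)\leq m^p$.

(ii) Put $q_0=p(1+1/\gamma)\leq p+1$. We prove the first claim for every
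$p>0$ and $\gamma\geq p$ such that $1\leq q_0<a/2$. The second claim then
follows from \eqref{AK}, on applying the first with $p$ and $\gamma$ both
replaced by $p-1$. For $p=1$ it is \eqref{AK} itself.

We restart the martingale at the doubling times. Let $\chi_k=0$ if $k$ is a
doubling time, and $\chi_k=1$ otherwise. Define
\[
N_0=0,\quad N_{k+1}=\chi_kN_k+\Phi_k\ep_{k+1},\qquad
W_k=N_k^\top S_{k-1}^{-1}N_k,\quad \overline W_k=\chi_kW_k .
\]
Thus $N_k=M_k-M_{\nu_j}$ for $\nu_j<k\leq\nu_{j+1}$. For $\eta\geq0$, let
$c_k=(1+\tau_k)^{-\eta}$ and $c_{-1}=1$. We have $c_k\leq c_{k-1}$ whenever
$\chi_k=1$. By \eqref{ric} applied to $N_k$, Lemma~\ref{balance} is therefore
valid for
\begin{equation}\label{choice}
X_k=c_{k-1}^{1/2}S_{k-1}^{-1/2}N_k,\qquad
Y_k=\chi_kc_k^{1/2}S_k^{-1/2}N_k,\qquad
\psi_k=c_k^{1/2}S_k^{-1/2}\Phi_k .
\end{equation}

\emph{Between doubling times.} Fix $q\in(q_0,a/2)$. Put
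$\beta=\gamma(q-p)/p>1$ and $\eta=(\beta-1)/q$. Then
\[
|X_k|^{2q}-|Y_k|^{2q}\geq(c_{k-1}^q-c_k^q)\overline W_k^{\,q}
\geq(\beta-1)f_k(1+\tau_k)^{-\beta}\,\overline W_k^{\,q},
\]
and \eqref{bal1} gives
\[
\sum_{k\leq n}f_k(1+\tau_k)^{-\beta}\,\overline W_k^{\,q}
\leq C+C\sum_{k\leq n}f_k(1+\tau_k)^{1-\beta}(1+\overline W_k)^{q-1}.
\]
Young's inequality gives $(1+\tau)(1+W)^{q-1}\leq\delta
W^q+C_\delta(1+\tau)^q$ for any $\delta>0$. Choosing $\delta$ small, we see
that the left side above is $\CO(\Theta_n(q-\beta))$. Now
$q-\beta\leq p\leq\gamma$. Also
$W^p\leq(1+\tau)^{-\beta}W^q+(1+\tau)^\gamma$, by the definition of $\beta$.
Hence
\begin{equation}\label{inside}
\sum_{k\leq n}f_k\overline W_k^{\,p}=\CO(\Theta_n(\gamma)).
\end{equation}

\emph{At doubling times.} Use \eqref{choice} with $\eta=0$ and the exponent
$q_0$. Since $Y_{\nu_j}=0$ and $q_0-1\leq p$, \eqref{bal1} and \eqref{inside}
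give $\sum_{\nu_j\leq n}W_{\nu_j}^{q_0}=\CO(\Theta_n(\gamma))$. By the
definition of $\nu_{j+1}$,
\[
V_{\nu_{j+1}}^{1/2}\leq2^{-1/2}V_{\nu_j}^{1/2}+W_{\nu_{j+1}}^{1/2}.
\]
Minkowski's inequality then yields
$\sum_{\nu_j\leq n}V_{\nu_j}^{q_0}=\CO(\Theta_n(\gamma))$.

\emph{Conclusion.} Call $\{k\leq n:\nu_j\leq k<\nu_{j+1}\}$ the $j$-th block,
and let $T_j$ be the sum of the $f_k$ over it. In this block
$V_k\leq2V_{\nu_j}+2\overline W_k$. Moreover,
\[
T_jV_{\nu_j}^p\leq T_j^{\gamma+1}+V_{\nu_j}^{q_0},\qquad
\sum_jT_j^{\gamma+1}\leq(\gamma+1)\Theta_n(\gamma).
\]
Together with the two preceding estimates, this gives
$K_n(p)=\CO(\Theta_n(\gamma))$.

(iii) Put $y_k=1+\log\kappa_{k-1}$, and let $i\leq k$ belong to the same
block. The inequality $S_{k-1}\geq2S_{\nu_j-1}$ fails, so
$\lambda_{\min}(S_{k-1})<2\lambda_{\max}(S_{i-1})$. Consequently
\[
\tau_k-\tau_i\leq1+\log\frac{d_{k-1}}{d_{i-1}}
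\leq1+d\log(2\kappa_{i-1}\kappa_{k-1})\leq(d+1)(y_i+y_k).
\]
If $T_j<6$, then $1+\tau_k\leq7y_k$ in the block. If $T_j\geq6$, each of the
sets $\{i:\tau_i\leq T_j/3\}$ and $\{k:\tau_k\geq2T_j/3\}$ carries a total
weight $\sum f\geq T_j/6$. By the last display, $y\geq T_j/(6d+6)$ throughout
one of them. In both cases, the sum of $f_k(1+\tau_k)^\gamma$ over the block
is at most $C_{d,\gamma}$ times that of $f_ky_k^\gamma$.
\end{proof}

The next theorem disproves Conjecture~\ref{conj} and shows that the preceding
results are sharp. We write $x_n\asymp y_n$ if $x_n=\CO(y_n)$ and
$y_n=\CO(x_n)$.

\begin{theo}\label{opt}
Let $d\geq2$ and $p\geq1$. All conclusions below hold almost surely.
\begin{itemize}
\item[\rm(i)] For any noise satisfying \eqref{H}, there is a design with
$f_n=1/(n+2)$ and
\[
K_n(p)\sim\frac{\sigma^{2p}}{p+1}(\log d_n)^{p+1}.
\]
There is another with $f_n=1/(n+2)$ and
$\limsup A_n(p)/(\log d_n)^p=\sigma^{2p}$.
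\item[\rm(ii)] Let the $\ep_n$ be independent symmetric signs. Let
$b:[0,\infty)\to[2,\infty)$ be nondecreasing and concave, with $b(t)=o(t)$.
There is a design with $f_n=1/(n+2)$, $\log\kappa_n\leq b(\log d_n)+2$ and
\[
K_n(p)\asymp b(\log d_n)^p\log d_n,\qquad
A_n(p)\asymp b(\log d_n)^{p-1}\log d_n .
\]
In the lower bound for $K_n(p)$, the asymptotic constant depends only on $d$
and $p$.
\item[\rm(iii)] If $\gamma\geq p$ and $2<a<2p(1+1/\gamma)$, there are an
i.i.d.\ noise satisfying \eqref{H} and a design for which
$\Theta_n(\gamma)=\CO(\log d_n)$ and $\limsup K_n(p)/\log d_n=\infty$.
\item[\rm(iv)] Let $a>2p$, and take any grid with $w_j\to\infty$ that
violates {\rm(R3)}. There are a deterministic design and an independent noise
which satisfy all other assumptions of Theorem~\ref{main}, and for which
$\limsup K_n(p)/\log d_n=\infty$.
\end{itemize}
\end{theo}

\begin{rem}
By (ii), no unbounded majorant of the condition number implies the conjecture,
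however slowly it grows. If $b$ is a large constant, then $\kappa_n$ is
bounded, so (R1) and (R3) hold for $t_j=(j+1)^2$. Yet
$\liminf K_n(p)/\log d_n>\ell(p)$, so (R2) cannot be dropped. Part (iii) shows
that the moment threshold for $K_n(p)$ in Theorem~\ref{bounds}(ii) cannot be
lowered. We leave the borderline value $a=2p(1+1/\gamma)$ undecided.
\end{rem}

\begin{proof}
For (i) and (ii), take $S=I$ and $\Phi_n=(n+1)^{-1/2}S_{n-1}^{1/2}e_n$, where
$e_n$ is an adapted unit vector. Then $f_n=1/(n+2)$, $d_n=n+2$ and
$F_n\sim\log d_n$. We use three kinds of steps.
\begin{itemize}
\item \emph{Orthogonal}: $e_n\perp U_n$. Then $g_n=0$, $h_n=V_n$ and
$V_{n+1}=V_n+f_n\ep_{n+1}^2$.
\item \emph{Parallel}: $U_n$ is a multiple of $e_n$. Then $V_n-h_n=f_nV_n$.
\item \emph{Balancing}: $e_n$ is an eigenvector for
$\lambda_{\min}(S_{n-1})$. This eigenvalue is multiplied by $(n+2)/(n+1)$,
and the others do not change.
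\end{itemize}

(i) If all steps are orthogonal, then $A_n(1)=0$, and \eqref{wei} gives
$V_n\sim\sigma^2\log n$. The first claim follows.

For the second, let $s_j=j!$. Use parallel steps while
$\log d_n\in[s_j,s_j+\sqrt{s_j}]$ for some $j$, and orthogonal steps
otherwise. By \eqref{wei}, $A_k(1)=o(s_j)$ just before the $j$-th stretch of
parallel steps, and $V_k+A_{k-1}(1)=\sigma^2s_j+o(s_j)$ uniformly on it. The
increase of $A_k(1)$ over the stretch is $\sum f_kV_k$, which is therefore
$\CO(s_j)$, while $\sum f_k\sim\sqrt{s_j}$. So some $V_k$ on the stretch is
$o(s_j)$, and $A_k(1)$ reaches $\sigma^2s_j-o(s_j)$. Let $m$ be the minimum of
$V_k+A_{k-1}(1)$ on the stretch. By convexity,
\[
V_k^p-h_k^p\geq(m-A_{k-1}(1))_+^p-(m-A_k(1))_+^p .
\]
Summing, we get $A_n(p)\geq(1-o(1))(\sigma^2s_j)^p$ at the end of the
stretch. Theorem~\ref{bounds}(i) gives the reverse inequality.

(ii) We proceed in cycles. A cycle starts with condition number at most $2$,
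at some value $s$ of the clock $\log d_n$. It takes orthogonal steps until the
clock has advanced by at least $b(s)$. It then takes balancing steps as long
as the condition number exceeds $2$.

In the first phase, $\log\lambda_{\max}$ grows no faster than the clock. In
the second, $\lambda_{\max}$ is constant. Hence $\log\kappa_n\leq b(s)+2\log2$
during the cycle. The nonnegative quantity
$\log(\lambda_{\max}(S_n)^d/d_n)$ is at most $(d-1)(b(s)+2\log2)$ after the
first phase, and it decreases at unit speed in the second. So the cycle lasts
at most $2d\,b(s)$.

Since $\ep_n^2=1$, each orthogonal step increases $V_n$ by $f_n\leq1/2$. These
increments add up to at least $b(s)/2$. The cycle thus contributes to $K_n(p)$
at least
\[
\int_{1/2}^{b(s)/2}(x-1/2)^p\,dx\geq\frac{(b(s)/4)^{p+1}}{p+1}.
\]
Put $t=\log d_n$. At least $t/(4d\,b(t))-2$ complete cycles lie in $[t/2,t]$,
and $b(t/2)\geq b(t)/2$. So $K_n(p)\geq c_{d,p}\,t\,b(t)^p$ for large $n$.
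This argument is valid for every exponent $p\geq0$. Both upper bounds follow
from Theorem~\ref{bounds}.

It remains to bound $A_n(p)$ from below. By Jensen's inequality and
$h_k\geq V_k/2$,
\[
\E[V_{k+1}^p|\CF_k]-h_k^p\geq(h_k+f_k)^p-h_k^p\geq p\,2^{1-p}f_kV_k^{p-1}.
\]
Since $K_n(p)=\CO(t\,b(t)^p)$, there is $m<n$ with $\log d_m\geq t/2$ and
$V_{m+1}^p=\CO(b(t)^p)$, which is $o(t\,b(t)^{p-1})$. Then \eqref{bal2} gives
$A_n(p)\geq A_m(p)\geq c\,t\,b(t)^{p-1}$ for large $n$.

(iii) Choose $a'$ and $\beta$ with
\[
\max(a,2p)<a'<2p(1+1/\gamma),\qquad a'-2p<\beta<a'/(\gamma+1).
\]
Let the noise be i.i.d.\ and symmetric, with
$\mathbb P(|\ep_n|>x)=x^{-a'}$ for $x\geq1$. Take $S=I$, and let each step
double one diagonal entry, so that $f_n=1/2$. A cycle consists of one step
along the first axis, with noise $\zeta$ say, followed by
$\lceil|\zeta|^\beta\rceil$ rounds through the other axes.

The cycle lengths are i.i.d.\ with a finite moment of order $\gamma+1$. Each
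cycle at least doubles $S_n$, so a block meets at most two consecutive cycles.
The strong law gives $\Theta_n(\gamma)=\CO(n)=\CO(\log d_n)$.

The first step of a cycle changes the first coordinate of $U_n$ from $u$ to
$(u+\zeta)/\sqrt2$, and it keeps this value until the cycle ends. If $\zeta$
has the sign of $u$ (taken positive when $u=0$), the cycle contributes at
least $2^{-p-1}|\zeta|^{2p+\beta}$ to $K_n(p)$. By symmetry, these lower
bounds, set to zero when the signs differ, are i.i.d. Their mean is infinite.
Hence $K_n(p)/n\to\infty$ along the ends of the cycles.

(iv) Choose $\delta_j\in(0,1/2]$ with $-\log(1-\delta_j)\leq w_j/2$, tending
to $0$ so slowly that
\[
\sum_jx_j^{-a}=\infty,\qquad\text{where}\quad
x_j^{-2p}=\delta_j^{p+1}w_j/t_{j+1}.
\]
Take $S$ diagonal with $\log\det S=t_0$. While the clock runs through $I_j$,
use steps along the axes with $f_n\leq\delta_j$. Spend the first half of $I_j$
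on the first axis, ending with a step for which $f_n=\delta_j$. Share the
second half equally among the other axes. Then (R1) holds, and (R2) holds with
$\hS=\Sigma$.

The noise is made of independent signs, except at the last step of each first
half. There it is symmetric, with modulus $x_j$ with probability
$x_j^{-a}/2$. Its other modulus, at most $\sqrt2$, is chosen to make the
variance $1$. So \eqref{H} holds. With conditional probability at least
$x_j^{-a}/4$, this step leaves the first coordinate of $U_n$ with square at
least $\delta_jx_j^2$. The second half of $I_j$ then contributes to $K_n(p)$
at least
\[
(\delta_jx_j^2)^pw_j/4=t_{j+1}/(4\delta_j).
\]
By L\'evy's conditional Borel--Cantelli lemma, this happens infinitely often.
\end{proof}

\begin{rem}
The conjecture fails even for a fixed design and any i.i.d.\ noise. Take
$d=2$, $S=I$, $M_0=0$, and let $\Phi_n=(0,1)^\top$ if $n$ is a power of $2$
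and $\Phi_n=(1,0)^\top$ otherwise. With $Z_m=\sum_{i=0}^m\ep_{2^i+1}$, we have
$K_{2^N}(p)\geq c\sum_{1\leq m<N}(Z_m^2/m)^p$. By Donsker's theorem, $1/N$
times the last sum exceeds any given level with probability bounded away from
$0$ as $N\to\infty$. The Hewitt--Savage law then gives
$\limsup K_n(p)/\log d_n=\infty$ a.s. Here $S_n\sim\diag(n,\log_2n)$, so
Corollary~\ref{cases}(b) is false for $\beta=1$.
\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Linear regression models}

Consider the model $X_{n+1}=\theta^\top\Phi_n+\ep_{n+1}$ and the least squares
estimator $\widehat\theta_n=S_{n-1}^{-1}\sum_{k=1}^n\Phi_{k-1}X_k$. With
$M_0=-S\theta$, we have $\widehat\theta_n-\theta=S_{n-1}^{-1}M_n$. If
$\pi_n=(\theta-\widehat\theta_n)^\top\Phi_n$ is the excess prediction error,
then
\[
V_n=(\widehat\theta_n-\theta)^\top S_{n-1}(\widehat\theta_n-\theta),\qquad
V_n-h_n=(1-f_n)\pi_n^2 .
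\]

\begin{cor}\label{reg}
Under the assumptions of Theorem~\ref{main}, almost surely, for all $x>0$,
\[
\frac1{\log d_n}\sum_{k=1}^nf_k\one\{V_k\leq\sigma^2x\}\to
\mathbb P(\chi_d^2\leq x),\qquad
\frac1{\log d_n}\sum_{k=1}^n\pi_k^2V_k^{p-1}\to\frac{\ell(p)}d .
\]
\end{cor}

\begin{proof}
The first limit follows from the weak convergence in \eqref{asclt}. By
\eqref{ric} and $f_k\to0$, we have
$V_k^p-h_k^p=(p+o(1))\pi_k^2V_k^{p-1}$. So the second follows from
\eqref{limits}.
\end{proof}

Thus the usual confidence ellipsoids have their nominal coverage, in
logarithmic average, along almost every trajectory.

\subsection{The autoregressive process with a polynomial trend}

Let $r\geq1$, $s\geq0$ and
\[
X_{n+1}=\sum_{i=1}^r\theta_iX_{n+1-i}+\sum_{i=0}^s\theta_{r+1+i}\,n^i+\ep_{n+1},
\]
where $1-\sum_{i=1}^r\theta_iz^i$ has no zero in $|z|\leq1$. Here $d=r+s+1$
and $\Phi_n=(X_n,\ldots,X_{n-r+1},1,n,\ldots,n^s)^\top$. For $s\geq1$,
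assumption \eqref{iso} fails.

\begin{cor}
For all real $1\leq p<a/2$, almost surely,
\[
\frac1{\log n}\sum_{k=1}^n\frac{V_k^p}k\to\ell(p),\qquad
\frac1{\log n}\sum_{k=1}^n\pi_k^2V_k^{p-1}\to\frac{r+(s+1)^2}{r+s+1}\,\ell(p).
\]
In particular,
$\sum_{k\leq n}k^{p-1}|\widehat\theta_k-\theta|^{2p}=\CO(\log n)$ a.s.
\end{cor}

\begin{proof}
Since $\sum_{i\leq r}\theta_i\neq1$, the equation without noise has a
polynomial solution $Q$ of degree at most $s$. Then $Y_n=X_n-Q(n)$ is a stable
autoregression. A fixed invertible linear map turns $\Phi_n$ into
$(\mathbf Y_n^\top,1,n,\ldots,n^s)^\top$, where
$\mathbf Y_n=(Y_n,\ldots,Y_{n-r+1})^\top$. It preserves $f_n$, $V_n$ and
$\pi_n$, so we work in these coordinates.

It is classical that $n^{-1}\sum_{k\leq n}\mathbf Y_k\mathbf Y_k^\top$ tends
a.s.\ to a positive definite matrix $L_0$; see \cite{Duf} or
\cite[Section 3.3]{BCF}. In particular $Y_n^2=o(n)$. Summing the recursion
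gives $\sum_{k\leq n}Y_k=o(n)$, and summation by parts gives
$\sum_{k\leq n}k^iY_k=o(n^{i+1})$. Hence, with
$\Lambda=\frac12I+\diag(0,\ldots,0;0,1,\ldots,s)$,
\[
n^{-\Lambda}S_nn^{-\Lambda}\longrightarrow
\begin{pmatrix}L_0&0\\0&\bigl(\frac1{i+j+1}\bigr)_{0\leq i,j\leq s}\end{pmatrix}
\qquad\text{a.s.}
\]
The limit is positive definite, so $d_n\sim c\,n^{r+(s+1)^2}$ and $f_n\to0$.
The second limit now follows from Corollaries~\ref{cases}(a) and~\ref{reg}.

For the first, use the clock $\xi_n=\log(n+1)$ of Remark~\ref{clock}. Then
$e^{-t\Lambda}\Sigma(t)e^{-t\Lambda}$ has a positive definite limit, and
(R1)--(R3) are checked as in Corollary~\ref{cases}(a). The last claim follows
from $\lambda_{\min}(S_n)\geq cn$.
\end{proof}

\end{document}
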